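\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=17cm,textheight=22cm]{geometry}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ord}{\operatorname{ord}}
\newtheorem{teh}{Theorem}
\newtheorem{lem}{Lemma}
\begin{document}

\title{\sc String equations in Whitham hierarchies:\\ solvability and the number of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The string equations of Mart\'{\i}nez Alonso, Medina and Ma\~nas are studied for any number of punctures and arbitrary pole orders. For all times outside an explicit hypersurface, the number of rational solutions, counted with multiplicity, is shown to be a finite constant. It is expressed as a sum over weighted trees of products of numbers of lattice paths. A necessary and sufficient condition for solvability and a product formula for punctures of equal orders are derived, and consequences for the $\tau$-functions are given.
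\end{abstract}

\section{Introduction}

The solutions of the universal Whitham hierarchy \cite{kr} that occur in topological field theory, matrix models and conformal dynamics \cite{wz} are selected by string equations. In \cite{mmm} Mart\'{\i}nez Alonso, Medina and Ma\~nas treated a class of such equations which contains both Krichever's algebraic orbits and the string equations of the dispersionless Toda hierarchy. They reduced it to an algebraic system for two rational functions, and they found the $\tau$-function and the Virasoro constraints of its solutions. Their argument for existence is that the system has as many equations as unknowns, supported by examples with at most three punctures. This leaves open for which orders and times there are solutions, whether they are isolated, and how many there are.

Later work enlarged the class of equations and the formulas for the free energy \cite{ber,ttt}. In particular, Takasaki, Takebe and Teo \cite{ttt} described the solutions of general non-degenerate string equations by means of period maps. That description is local in the times. The closest global result known to us concerns one puncture and coprime orders $a,b$. It is the number $\frac1{a+b}\binom{a+b}{a}$ of Beauville \cite{bea}, which Fantechi, G\"ottsche and van Straten \cite{fgs} obtained by applying B\'ezout's theorem to equations equivalent to the string equations with vanishing lower times. Lattice paths also give the Euler numbers of compactified Jacobians of generic branches with non-coprime exponents \cite{gmo}. Related invariants are studied for wild character varieties in \cite{hmw,cdd}, and rational spectral curves with fixed points on a toric boundary are counted in \cite{ghz}. None of these results is used below.

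The present paper answers the three questions for the whole class of \cite{mmm}. We give explicit conditions on the times under which no solution can degenerate, we compute the exact number of solutions, and we determine when it is positive. All solutions are complex; reality and univalence are not discussed.

The hierarchy has punctures $q_0=\infty,q_1,\dots,q_M$ in the $p$-sphere, with local coordinates and Orlov functions
\begin{equation}\label{zm}
z_0=p+O(p^{-1}),\qquad z_i=\frac{d_i}{p-q_i}+O(1),\qquad
m_\alpha=\sum_{n=1}^{N_\alpha}nt_{\alpha n}z_\alpha^{n-1}+\frac{t_{\alpha0}}{z_\alpha}+\sum_{n\ge2}\frac{v_{\alpha n}}{z_\alpha^{n}},
\end{equation}
where $d_i\neq0$ and $\sum_\alpha t_{\alpha0}=0$. Its flows are
\begin{equation}\label{lax}
\frac{\partial z_\alpha}{\partial t_{\mu n}}=\{\Omega_{\mu n},z_\alpha\},\qquad
\{F,G\}=F_pG_x-F_xG_p,\quad x=t_{01}.
\end{equation}
Here $\Omega_{i0}=-\log(p-q_i)$, and for $n\ge1$ the function $\Omega_{\mu n}$ is the polar part of $z_\mu^n$ at $q_\mu$ (the polynomial part if $\mu=0$). Greek indices run over $0,\dots,M$, and $(\cdot)_+$ denotes the polynomial part of a series at infinity.

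Section 2 formulates the problem and the main theorem. In Section 3 a model problem with one puncture is solved by deforming it to an electrostatic problem of Stieltjes' type, whose solutions are counted by chambers as in \cite{var}. Section 4 controls degenerations. In Section 5 the solutions are split into model problems joined along a tree, following the idea of the floor diagrams of Brugall\'e and Mikhalkin \cite{bm}. Section 6 contains applications and examples.

\section{String equations and the time map}

\subsection{Rational solutions}

Fix positive integers $n_\alpha,N_\alpha$ and a splitting $\{1,\dots,M\}=I\sqcup J$, and put $I_0=I\cup\{0\}$. The string equations of \cite[Sec.~4]{mmm} are
\begin{equation}\label{se}
\alpha\in I_0:\ \ P=z_\alpha^{n_\alpha},\quad Q=\frac{m_\alpha}{n_\alpha z_\alpha^{n_\alpha-1}};
\qquad\quad
j\in J:\ \ P=-\frac{n_0m_j}{n_jz_j^{n_j-1}},\quad Q=\frac{z_j^{n_j}}{n_0}.
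\end{equation}
A \emph{rational solution} is a solution of \eqref{zm}, \eqref{se} in which $P$ and $Q$ are rational functions of $p$ with no poles outside the punctures. By \cite[Theorem 1]{mmm}, a family of rational solutions depending holomorphically on the times satisfies \eqref{lax}.

We assume throughout that $t_{\alpha N_\alpha}\ne0$. Then $P$ and $Q$ have poles of exact orders $a_\alpha$ and $b_\alpha$ at $q_\alpha$, where
\[
(a_\alpha,b_\alpha)=\begin{cases}(n_\alpha,N_\alpha-n_\alpha),&\alpha\in I_0,\\ (N_\alpha-n_\alpha,n_\alpha),&\alpha\in J,\end{cases}
\qquad\qquad \rho_\alpha:=\frac{a_\alpha}{N_\alpha}.
\]
Orders $\le0$ are allowed. Hence
\begin{equation}\label{XY}
P=X\prod_{i=1}^M(p-q_i)^{-a_i},\qquad Q=\mathrm{const}\cdot Y\prod_{i=1}^M(p-q_i)^{-b_i},
\end{equation}
with $X,Y$ monic of degrees $\sum a_\alpha$ and $\sum b_\alpha$, and not vanishing at the $q_i$. The normalization of $z_0$ is one linear condition on $X$ and the $q_i$. Each $d_i$ is an $n_i$-th root of the leading coefficient of $P$ or of $n_0Q$ at $q_i$. So the data $(q_i,d_i,P,Q)$ form a smooth affine variety $\cS$ of pure dimension $M+\sum N_\alpha$, possibly empty.

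At a point of $\cS$, equations \eqref{se} define $z_\alpha$ and $m_\alpha$, and hence the times. We have $t_{\alpha0}=-\operatorname{Res}_{q_\alpha}Q\,\d P$, so that $\sum t_{\alpha0}=0$. This gives the \emph{time map}
\[
\Phi:\cS\longrightarrow\mathbb C^{M+\sum N_\alpha},
\]
whose fibres are the sets of rational solutions.

\subsection{A symmetric form of the equations}

Put $w=PQ$. By \eqref{se}, $w=\pm z_\alpha m_\alpha/n_\alpha$, with the upper sign on $I_0$ and the lower sign on $J$. Choose $\lambda_\alpha$ with $\lambda_\alpha^{N_\alpha}=\pm N_\alpha t_{\alpha N_\alpha}/n_\alpha$, and let $\zeta_\alpha=w^{1/N_\alpha}$ be the branch with $\zeta_\alpha\sim\lambda_\alpha z_\alpha$. Near $q_\alpha$,
\begin{equation}\label{loc}
P\sim c_\alpha\zeta_\alpha^{a_\alpha},\qquad
\theta_\alpha:=Q\,\d P-\rho_\alpha\d w=\Big(\sum_{n=0}^{N_\alpha-1}\sigma_{\alpha n}\zeta_\alpha^{n-1}+O(\zeta_\alpha^{-2})\Big)\d\zeta_\alpha ,
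\end{equation}
where $c_\alpha=\lambda_\alpha^{-n_\alpha}$ on $I_0$ and $c_\alpha=n_0\lambda_\alpha^{n_\alpha}$ on $J$.

Since $\theta_\alpha=\pm n_\alpha w\,\d\log(z_\alpha/\zeta_\alpha)$, each $\sigma_{\alpha n}$ is a nonzero multiple of $t_{\alpha n}$ plus a polynomial in $t_{\alpha,n+1},\dots,t_{\alpha,N_\alpha-1}$, with coefficients in $\mathbb C[\lambda_\alpha^{\pm1}]$. In particular $\sigma_{\alpha,N_\alpha-1}$ is a nonzero multiple of $t_{\alpha,N_\alpha-1}$. Taking residues gives $\sigma_{\alpha0}=t_{\alpha0}$. This triangular change is invertible. Therefore rational solutions with given times correspond bijectively to collections $(q_\alpha,\zeta_\alpha,P,Q)$ with given $(c_\alpha,\sigma_{\alpha n})$, taken up to M\"obius changes of $p$.

Write $\rho_\alpha=a'/N'$ in lowest terms, with $N'>0$. The function $P^{N'}/w^{a'}$ has logarithmic differential $N'\theta_\alpha/w$. Its value at $q_\alpha$ is
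\[
u_\alpha:=c_\alpha^{N'}=\begin{cases}\big(n_\alpha/(N_\alpha t_{\alpha N_\alpha})\big)^{a'},&\alpha\in I_0,\\[2pt] n_0^{N'}\big(-N_\alpha t_{\alpha N_\alpha}/n_\alpha\big)^{N'-a'},&\alpha\in J.\end{cases}
\]
We call $\bt$ \emph{regular} if
\begin{itemize}
\item[(R1)] $t_{\alpha N_\alpha}\neq0$ for all $\alpha$;
\item[(R2)] $t_{\alpha,N_\alpha-1}\ne0$ whenever $\gcd(n_\alpha,N_\alpha)>1$;
\item[(R3)] $u_\alpha\ne u_\beta$ whenever $\alpha\ne\beta$ and $\rho_\alpha=\rho_\beta$;
\item[(R4)] $t_B:=\sum_{\alpha\in B}t_{\alpha0}\neq0$ for every nonempty proper subset $B$ of $\{0,\dots,M\}$.
\end{itemize}

\subsection{Diagrams and the main theorem}

Fix a total order $\prec$ on the punctures along which $\rho_\alpha$ is non-decreasing. A \emph{diagram} $\cD$ is a tree with vertex set $\{0,\dots,M\}$ and with positive integer weights $k_e$ on its edges. Let $E_\alpha$ be the set of edges at $\alpha$. Put $\kappa_{\alpha e}=k_e$ if $\alpha$ is the later end of $e$, and $\kappa_{\alpha e}=-k_e$ if it is the earlier end. We require that
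\[
A_\alpha:=a_\alpha-\sum_{e\in E_\alpha}\kappa_{\alpha e}\quad\text{satisfies}\quad 0\le A_\alpha\le N_\alpha .
\]
The tree and the $A_\alpha$ determine the weights, so there are finitely many diagrams.

Let $\Lambda_\alpha(\cD)$ be the number of pairs $(S,\iota)$, where $S\subset\{1,\dots,N_\alpha\}$ has $A_\alpha$ elements and $\iota:E_\alpha\to\{1,\dots,N_\alpha\}$ is any map, such that
\begin{equation}\label{path}
\#\big(S\cap\{1,\dots,m\}\big)+\sum_{\iota(e)\le m}\kappa_{\alpha e}>\rho_\alpha m,\qquad 1\le m<N_\alpha .
\end{equation}
Such a pair is a lattice path from $(0,0)$ to $(N_\alpha,a_\alpha)$ lying strictly above its chord, with the edges of $E_\alpha$ attached to its steps. If $\gcd(n_\alpha,N_\alpha)=1$, no intermediate point of any path lies on the chord. Then exactly one of the $N_\alpha$ cyclic shifts of each pair satisfies \eqref{path}, and
\begin{equation}\label{cop}
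\Lambda_\alpha(\cD)=N_\alpha^{\#E_\alpha-1}\binom{N_\alpha}{A_\alpha}.
\end{equation}

\begin{teh}\label{main}
For arbitrary $M,I,J,n_\alpha,N_\alpha$, the time map is finite and flat over the set of regular times, and its degree is
\begin{equation}\label{count}
\cN=\sum_{\cD}\ \prod_{e}k_e\ \prod_{\alpha=0}^M\Lambda_\alpha(\cD).
\end{equation}
Thus for every regular $\bt$ the string equations \eqref{se} have exactly $\cN$ rational solutions, counted with multiplicity. For generic $\bt$ they are all simple, and they extend to $\cN$ distinct germs of holomorphic solutions of \eqref{lax}.
\end{teh}

The last sentence follows from the first by generic smoothness and the inverse function theorem. Finiteness is proved in Section 4 and formula \eqref{count} in Section 5.

\section{A model problem with one puncture}

\begin{lem}\label{res}
Let $W(p)$ be monic of degree $N$ with at least two distinct roots, and let $\zeta=W^{1/N}\sim p$. If $\Pi=(\zeta^{N-2}\zeta')_+$ or $\Pi=W''$, then $\Pi\,\d p/W$ has a nonzero residue.
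\end{lem}

\begin{proof}
Let $r_1,\dots,r_\ell$ be the distinct roots, with multiplicities $\nu_i$. For $\Pi=W''$ the residue at $r_i$ is $2\nu_i\sum_{j\ne i}\nu_j/(r_i-r_j)$. The sum of these residues weighted by $r_i$ equals $2\sum_{i<j}\nu_i\nu_j\neq0$.

In the other case $\zeta^{N-2}\zeta'$ is a derivative and has no term $p^{-1}$, so $\Pi/W=\zeta^{-2}\zeta'+O(p^{-N-2})$. If all residues vanish, then $\Pi/W=-g'$ with $g$ rational and $g=\zeta^{-1}+O(p^{-N-1})$. The pole of $g$ at $r_i$ has order at most $\nu_i-1$, so $g$ has at most $N-\ell-1$ finite zeros. The logarithmic derivative of $g^NW=1+O(p^{-N})$ therefore has at most $N-1$ poles, all simple, and it is $O(p^{-N-1})$. Hence it vanishes identically and $W=g^{-N}$. This forces $\ell=1$, a contradiction.
\end{proof}

Fix a vertex of a diagram and drop its index $\alpha$. The unknowns of the model problem are monic polynomials $X,Y$ of degrees $A$ and $N-A$, and points $\xi_e$ for $e\in E$. With $W=XY$ and $\zeta=W^{1/N}$, the equations are
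\begin{gather}
W=p^N+O(p^{N-2}),\qquad W(\xi_e)=w_e,\label{fl1}\\
X'Y-\rho W'+\sum_e\kappa_e\frac{W(p)-W(\xi_e)}{p-\xi_e}=\sum_{n=1}^{N-1}\sigma_n(\zeta^{n-1}\zeta')_+ .\label{fl2}
\end{gather}
Both sides of \eqref{fl2} have degree at most $N-2$, so there are $N+\#E$ equations in as many unknowns. Equation \eqref{fl2} says that $w=W$ and $P=X\prod(p-\xi_e)^{\kappa_e}$ have the coefficients $\sigma_1,\dots,\sigma_{N-1}$ in \eqref{loc}.

\begin{lem}\label{floor}
For generic $(\sigma_n,w_e)$ the system \eqref{fl1}--\eqref{fl2} has exactly $\Lambda$ solutions, and they are simple.
\end{lem}

\begin{proof}
For $N=1$ there is one solution and $\Lambda=1$, so let $N\ge2$. The system describes the fibres of a polynomial map $(X,Y,\xi)\mapsto(\sigma,w)$ between affine spaces of equal dimension, so generic solutions are simple. Add a term $sW''$ to the right side of \eqref{fl2}, and call the new right side $\Pi$. Consider two kinds of parameter values:
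\[
\text{(A)}\quad s=0,\ \ \sigma_{N-1}\ne0;\qquad\qquad \text{(B)}\quad s=1,\ \ \sigma_n=0,\ \ w_e=0 .
\]

We claim that the solutions are uniformly bounded near any such value. Otherwise there is a sequence of solutions, with parameters converging to that value, along which the largest modulus $R$ of a root of $W$ tends to infinity. Put $p=Ry$ and pass to a subsequence. Then $R^{-N}W$ tends to a polynomial $\bar W(y)$ whose roots have sum zero and are not all zero. So $\bar W$ has at least two distinct roots. The points $\xi_e/R$ tend to roots of $\bar W$. Also $R^{2-N}\Pi$ tends to $\bar\Pi$, a nonzero multiple of one of the two polynomials that Lemma \ref{res} attaches to $\bar W$. The equations give
\[
\frac{X'}X-\rho\frac{W'}W+\sum_e\frac{\kappa_e}{p-\xi_e}=\frac1W\Big(\Pi+\sum_e\frac{\kappa_ew_e}{p-\xi_e}\Big).
\]
Integrate against $\d p/2\pi i$ over a small fixed circle in the $y$-plane around a root of $\bar W$. The left side gives an element of $N^{-1}\mathbb Z$. The right side gives $R^{-1}\big(\operatorname{Res}(\bar\Pi\,\d y/\bar W)+o(1)\big)$, which tends to zero. Both are therefore eventually zero, and so every residue of $\bar\Pi\,\d y/\bar W$ vanishes. This contradicts Lemma \ref{res} and proves the claim.

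It follows that near a value of type (A) or (B) the number of solutions, counted with multiplicity, is finite and constant. It thus equals the number for generic $(s,\sigma,w)$. So we may count at (B).

At (B) each $\xi_e$ is a root of $W$. At a root of multiplicity $\nu\ge2$, the left side of \eqref{fl2} vanishes to order at least $\nu-1$, while $W''$ vanishes to order exactly $\nu-2$. Hence the roots $r_1,\dots,r_N$ are simple. Let $S$ index the roots of $X$, and write $\xi_e=r_{\iota(e)}$. Evaluation at the roots turns the system into
\begin{equation}\label{sti}
\sum_ir_i=0,\qquad \sum_{j\ne i}\frac2{r_i-r_j}=\mu_i:=\mathbf 1_S(i)+\sum_{\iota(e)=i}\kappa_e-\rho ,
\end{equation}
where $\sum\mu_i=0$. The equation for a root with maximal imaginary part shows that all imaginary parts are equal, and hence zero. Label the roots so that $r_1>\dots>r_N$. Then \eqref{sti} describes the critical points of the strictly concave function
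\[
2\sum_{i<j}\log(r_i-r_j)-\sum_{m=1}^{N-1}(\mu_1+\dots+\mu_m)(r_m-r_{m+1})
\]
on this chamber of the hyperplane $\sum r_i=0$.

If all the sums $\mu_1+\dots+\mu_m$ with $m<N$ are positive, the function tends to $-\infty$ at the boundary and at infinity. It then has exactly one critical point, and its Hessian there is negative definite. Conversely, adding the equations for $i\le m$ in \eqref{sti} gives $\mu_1+\dots+\mu_m=\sum_{i\le m<j}2/(r_i-r_j)>0$. These inequalities are \eqref{path}.
\end{proof}

\section{Degenerations of solutions}

\subsection{The tree of a family of solutions}

Let $K$ be the algebraically closed field of convergent Puiseux series in $\epsilon$, with the $\epsilon$-adic absolute value. Nonzero complex numbers have absolute value $1$, and $|\epsilon|<1$. We use the tree of discs of $\mathbb P^1(K)$, that is, the Berkovich line \cite{br}.

A closed disc $v$ has the form $|y|\le1$ in a suitable affine coordinate $y$. The norm $|f|_v$ of a polynomial in $y$ is the largest absolute value of its coefficients. It extends multiplicatively to rational functions, and $|f\,\d y|_v:=|f|_v$. Dividing by a constant of the same norm and letting $\epsilon\to0$ gives the \emph{reduction} $\bar f$ of a function, or $\bar\omega$ of a differential. The directions at $v$ are the points $\xi\in\mathbb P^1(\mathbb C)$, and each one represents an open disc. The following facts are standard consequences of factorization and partial fractions.
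\begin{itemize}
\item[(T1)] The order $\ord_\xi\bar f$ is the number of zeros minus the number of poles of $f$ in the disc $\xi$, and likewise for $\omega$. The functions $\log|f|$ and $\log|\omega|$ are continuous and piecewise linear. Their slopes in the direction $\xi$ are $-\ord_\xi\bar f$ and $-\ord_\xi\bar\omega-1$.
\item[(T2)] If $|\omega|_v=1$, then $\operatorname{Res}_\xi\bar\omega$ is the limit of the sum of the residues of $\omega$ in the disc $\xi$.
\item[(T3)] We have $|\d f/f|_v\le1$, with strict inequality exactly when $\bar f$ is constant. If the inequality is strict throughout a connected set, then $|f/f_0-1|<1$ on that set for some constant $f_0$.
\end{itemize}

Consider a solution of \eqref{loc} over $K$ with all $|\sigma_{\alpha n}|\le1$. Let $\Gamma$ be the tree spanned by the punctures and the zeros of $w$. It contains all zeros and poles of $P$ and $Q$. By (T3), $|\theta_\alpha|\le|w|$ everywhere.

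Suppose that $|\theta_\alpha|_v>1$. The residues of $\theta_\alpha$ have absolute value at most $1$, so $\bar\theta_\alpha$ has no residues. All its poles, of which there is at least one, then have order $\ge2$. By (T1), $|\theta_\alpha|$ increases in the direction of each pole, and the argument can be repeated at the next break point. Thus \emph{every pole of $\bar\theta_\alpha$ starts a path to a puncture along which $|\theta_\alpha|$ strictly increases}. We call such a path an \emph{ascent}. In the same way every pole of $\bar w$ starts an ascent of $|w|$.

The \emph{leg} of $\alpha$ is the open segment from $q_\alpha$ to the first branch point $v_\alpha$ of $\Gamma$. The open disc at $v_\alpha$ containing $q_\alpha$ contains no other zero or pole of $w$. So $\zeta_\alpha$ maps it isomorphically onto a disc $|\zeta_\alpha|>R_\alpha$. (If $\Gamma$ has no branch point, put $R_\alpha=0$.) On the closed leg, the norm and the reduction of $\theta_\alpha$ can be read term by term from \eqref{loc}. In particular, if $\bar\theta_\alpha$ has a multiple pole towards $q_\alpha$ at the point $|\zeta_\alpha|=r>1$ of the closed leg, then at that point
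\begin{equation}\label{leg}
|\theta_\alpha|=\max_{1\le n<N_\alpha}|\sigma_{\alpha n}|r^n\le r^{N_\alpha-1}<|w| .
\end{equation}

\subsection{Separation of the punctures}

\begin{lem}\label{sep}
Assume that all $|\sigma_{\alpha n}|\le1$, and that $|\sigma_{\alpha,N_\alpha-1}|=1$ whenever $\gcd(n_\alpha,N_\alpha)>1$. Assume also that each pair $\alpha\ne\beta$ satisfies one of the conditions
\[
\text{\rm(i)}\ \ \rho_\alpha\ne\rho_\beta,\ \ (\rho_\alpha-\rho_\beta)\log|c_\alpha/c_\beta|\ge0;\qquad
\text{\rm(ii)}\ \ \rho_\alpha=\rho_\beta,\ \ |u_\alpha-u_\beta|=\max(|u_\alpha|,|u_\beta|).
\]
Then $R_\alpha\le1$ for all $\alpha$, and the set $\{|w|>1\}$ is the disjoint union of the discs $|\zeta_\alpha|>1$.
\end{lem}

\begin{proof}
Let $L\ge1$ be the least number such that no component of $\{|w|>L\}$ in $\Gamma$ contains two punctures. By (T1), $\log|w|$ satisfies the maximum principle, so every component contains a puncture. Let $U_\alpha$ be the component containing $q_\alpha$. An ascent of $|\theta_\alpha|$ from a point of $U_\alpha$ at which $|\theta_\alpha|>L$ stays in $U_\alpha$, because $|w|\ge|\theta_\alpha|$. It therefore ends at $q_\alpha$.

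\emph{Step 1. If $v_\alpha\in U_\alpha$, then $\gcd(n_\alpha,N_\alpha)>1$ and $|\theta_\alpha|_{v_\alpha}\le L$.}

Drop the index, and choose the coordinate $y$ at $v_\alpha$ so that $q_\alpha$ is at infinity. A finite pole of $\bar w$ would start an ascent of $|w|$ to a second puncture inside $U_\alpha$. So $\bar w$ is a polynomial $W$ of degree $N$. No branch of $\Gamma$ at $v_\alpha$ has slope zero for $\log|w|$. Indeed, along such a branch $|w|$ would stay constant up to a point where $\bar w$ is non-constant, and an ascent to a second puncture would start there. Since $v_\alpha$ is a branch point, $W$ has at least two distinct roots.

Either $|\theta|\le L$ at $v_\alpha$, or $\bar\theta$ has its only pole at infinity and \eqref{leg} applies. In both cases $|\theta/w|<1$ at $v_\alpha$. By (T3), $P^{N'}/w^{a'}$ has constant reduction, so $N'$ divides the multiplicity of every root of $W$. This is impossible if $N'=N$, which proves that $\gcd(n,N)>1$.

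Now suppose that $|\theta|>L$ at $v_\alpha$. Since $R>1$ and $|\sigma_{N-1}|=1$, the term $\sigma_{N-1}$ is the only one that attains the maximum in \eqref{leg}. As $\bar\theta$ has no finite poles, it is a nonzero multiple of $(\bar\zeta^{N-2}\bar\zeta')_+\d y$ with $\bar\zeta=W^{1/N}$. The sum of the residues of $\theta/w=\d P/P-\rho\,\d w/w$ in any direction is a rational number. Its absolute value is less than $1$, so it is zero. By (T2), $\bar\theta/W$ has no residues, contrary to Lemma \ref{res}.

\emph{Step 2. We have $|\theta_\alpha|\le L$ on $U_\alpha$ away from the leg, and $|\theta_\alpha|<|w|$ on all of $U_\alpha$.}

An ascent from a point off the leg with $|\theta_\alpha|>L$ would pass through $v_\alpha$, contrary to Step 1. At a point of the leg in $U_\alpha$ with $|\theta_\alpha|=|w|$, an ascent would start towards $q_\alpha$, contrary to \eqref{leg}.

\emph{Step 3. We have $L=1$.}

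Suppose that $L>1$. Then some component $Z$ of $\{|w|=L\}$ touches two different sets $U_\alpha$ and $U_\beta$. By Step 2 and (T3), $|P|=|c_\gamma||w|^{\rho_\gamma}$ on each $U_\gamma$. If $\log|P|$ had a nonzero slope on a segment of $Z$, then by (T2) the residues of $Q\,\d P=w\,\d P/P$ on one side of it would have a sum of absolute value $L>1$. This is impossible, so $|P|$ is constant on $Z$.

Consequently $|c_\gamma|L^{\rho_\gamma}$ is the same for all $U_\gamma$ touching $Z$. No two such punctures can satisfy (i), so they all have the same $\rho_\gamma$ and the same differential $\theta=\theta_\gamma$.

If $|\theta|_v=L$ at some $v\in Z$, an ascent from $v$ enters one of these sets $U_\gamma$ at once, with $|\theta|>L$. By Step 2 it runs along the leg of $\gamma$. Then \eqref{leg} gives $|\theta|_v<L$, a contradiction. Hence $|\theta|<|w|$ on the whole path from $q_\alpha$ to $q_\beta$. By (T3), $|u_\alpha-u_\beta|<|u_\alpha|$, which contradicts (ii).

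\emph{Step 4.} If $R_\alpha>1$, then $v_\alpha\in U_\alpha$. Step 1 gives $\gcd(n_\alpha,N_\alpha)>1$ and $|\theta_\alpha|_{v_\alpha}\le1$. But \eqref{loc} gives $|\theta_\alpha|_{v_\alpha}\ge R_\alpha^{N_\alpha-1}>1$. So $R_\alpha\le1$, and the lemma follows.
\end{proof}

In the situation of Lemma \ref{sep}, let $o_\alpha$ be the point $|\zeta_\alpha|=1$ of the closed leg, and let $\Gamma_0$ be the tree spanned by the $o_\alpha$. There is a unique M\"obius coordinate $p_\alpha$ with
\[
\zeta_\alpha=p_\alpha+O(p_\alpha^{-1}).
\]
Since $\zeta_\alpha$ is an isomorphism of discs, $o_\alpha$ is the disc $|p_\alpha|\le1$.

Assume in addition that $|t_B|=1$ for all nonempty proper subsets $B$. We have $|w|\le1$ on $\Gamma_0$. Each segment of $\Gamma_0$ separates such a set $B$ from its complement, so (T2) gives $|w|\ge|Q\,\d P|\ge1$ on it. Thus $|w|=1$ on $\Gamma_0$. Reduce $w$ without rescaling. For a direction $\xi$ along $\Gamma_0$ that leads to the set of punctures $B$, (T2) gives
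\begin{equation}\label{edge}
\bar w(\xi)\,\ord_\xi\bar P=-t_B|_{\epsilon=0}\neq0 .
\end{equation}
So $\log|P|$ has nonzero slope on every segment of $\Gamma_0$.

At a point of $\Gamma_0$ other than the $o_\alpha$, the function $\bar w$ has no poles and is therefore constant. A branch leaving $\Gamma_0$ there contains no puncture, and hence by (T1) no zero of $w$. So $\Gamma$ has no such branch, and the slopes of $\log|P|$ along $\Gamma_0$ at this point add up to zero.

\subsection{Finiteness of the time map}

We now prove the first assertion of Theorem \ref{main}. By the valuative criterion, properness over the regular set amounts to the following statement: a solution over $K$ whose times tend to a regular point has a limit in $\cS$.

For such a solution $|c_\alpha|=1$, and (R1)--(R4) give all the hypotheses of Section 4.2. The function $\log|P|$ vanishes at every $o_\alpha$, and its slopes add up to zero at the other points of $\Gamma_0$. By the maximum principle it vanishes on $\Gamma_0$. In view of \eqref{edge}, $\Gamma_0$ is a single point $o$.

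The coordinates $p$ and $p_0$ differ by an affine map with an invertible limit, so $o$ is the disc $|p|\le1$. The punctures lie in distinct directions at $o$, and these directions contain no zero of $w$. Hence the $q_i$ have distinct finite limits. The roots of $X$ and $Y$ in \eqref{XY} have finite limits different from those of the $q_i$. The constant in \eqref{XY} equals $N_0t_{0N_0}/n_0$. It follows that the $d_i$ have nonzero finite limits, and so the solution converges in $\cS$.

A proper morphism of affine varieties is finite, and a finite morphism between smooth varieties of the same pure dimension is flat. The regular set is connected, so the degree is constant on it.

\section{The number of solutions}

\subsection{The diagram of a solution}

To compute the degree, take generic complex numbers $c_\alpha^0$ and $\sigma_{\alpha n}$, subject to $\sum\sigma_{\alpha0}=0$. In particular, take $t_{10},\dots,t_{M0}$ linearly independent over $\mathbb Q$. Put
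\[
c_\alpha=c^0_\alpha\,\epsilon^{-l_\alpha},
\]
with integers $l_\alpha$ strictly increasing along $\prec$. At $\epsilon=1$, and hence for all but finitely many $\epsilon$, the times are regular and all solutions are simple. So the degree is the number of solutions over $K$. The hypotheses of Section 4.2 hold.

Consider one such solution. The points $o_\alpha$ are distinct, because $|P|=|c_\alpha|$ at $o_\alpha$. The tree $\Gamma_0$ has no branch point other than these. Indeed, $\bar w$ would be constant at such a point. Then \eqref{edge} would give a rational proportionality between $t_{B_1}$ and $t_{B_2}$, for two disjoint nonempty sets whose union is proper. This is excluded by our choice of times.

Hence $\Gamma_0$ is a tree with vertices $o_\alpha$. On each edge $e$ the function $\log|P|$ increases towards the later end, with a constant integer slope $k_e\ge1$. For an edge $e$ joining $\alpha$ and $\beta$, put $\xi_{\alpha e}=p_\alpha(q_\beta)$. Comparing divisors gives
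\begin{equation}\label{plumb}
(p_\alpha-\xi_{\alpha e})(p_\beta-\xi_{\beta e})=\delta_e
\end{equation}
for a constant $\delta_e$. Here $|\xi_{\alpha e}|\le1$, and $0<|\delta_e|<1$ because $o_\alpha\neq o_\beta$.

Every zero of $w$ lies on a branch leaving $\Gamma_0$ at some $o_\alpha$. Let $X_\alpha(p_\alpha)$ and $Y_\alpha(p_\alpha)$ be the monic polynomials whose roots are the zeros of $P$ and of $Q$ on the branches at $o_\alpha$, punctures excluded. Their coefficients have limits as $\epsilon\to0$. At $o_\alpha$, the reduction of $w$ is the limit of $W_\alpha:=X_\alpha Y_\alpha$. The reduction of $P$ is the limit of $X_\alpha\prod_e(p_\alpha-\xi_{\alpha e})^{\kappa_{\alpha e}}$. Thus $\deg W_\alpha=N_\alpha$ and $\deg X_\alpha=A_\alpha$, so the weighted tree is a diagram.

By \eqref{edge} and \eqref{loc}, the limit of $(X_\alpha,Y_\alpha,\xi_{\alpha e})$ solves the model problem \eqref{fl1}--\eqref{fl2} with
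\begin{equation}\label{we}
w_e=-t_{B(\alpha,e)}/\kappa_{\alpha e},
\end{equation}
where $B(\alpha,e)$ is the set of vertices that $e$ separates from $\alpha$. The value $w_e$ is the same at both ends of $e$. For a fixed $\alpha$, the $w_e$ with $e\in E_\alpha$ are linearly independent forms in the times. So they are generic, and in particular nonzero and distinct. By Lemma \ref{floor}, the model problem at $\alpha$ has $\Lambda_\alpha(\cD)$ solutions, all simple.

Finally, comparison of divisors gives, with constants $C$ and $C'$,
\begin{equation}\label{glue}
w=C'\prod_\alpha W_\alpha(p_\alpha),\qquad
P=C\prod_\alpha X_\alpha(p_\alpha)\prod_{e=\{\alpha\prec\beta\}}(p_\beta-\xi_{\beta e})^{k_e}.
\end{equation}
Note that $p_\beta-\xi_{\beta e}$ has a simple zero at $q_\alpha$ and a simple pole at $q_\beta$.

\subsection{Gluing}

Fix a diagram and a solution of the model problem at each vertex. It remains to show that exactly $\prod k_e$ solutions over $K$ have these limits.

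Regard $V=(X_\alpha,Y_\alpha,\xi_{\alpha e},C')$, $\delta=(\delta_e)$ and $C$ as unknowns. Take $(X_\alpha,Y_\alpha,\xi_{\alpha e})$ near the chosen solutions and $\delta$ small. If all $\delta_e\ne0$, then \eqref{plumb} identifies the $p_\alpha$ with coordinates on one sphere, with $q_\alpha$ at $p_\alpha=\infty$. Formula \eqref{glue} then defines functions $P$ and $Q=w/P$ with the required poles.

Fix a vertex $\gamma$. For $\alpha\ne\gamma$, let $e(\alpha,\gamma)$ be the first edge on the way from $\alpha$ to $\gamma$. For $p_\gamma$ near infinity, $p_\alpha$ is holomorphic in $(1/p_\gamma,V,\delta)$, and it equals $\xi_{\alpha,e(\alpha,\gamma)}$ at $\delta=0$. This follows from \eqref{plumb}, because the $\xi_{\alpha e}$ at each vertex are distinct.

Let $F_\gamma$ be the set of edges $e$ for which $\gamma$ lies on the side of the earlier end of $e$. Then the Laurent coefficients at $p_\gamma=\infty$ of
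\[
w\qquad\text{and}\qquad P_\gamma:=P\Big/\Big(C\prod_{e\in F_\gamma}\delta_e^{k_e}\Big)
\]
are holomorphic in $(V,\delta)$. At $\delta=0$ we have
\[
w=\chi_\gamma W_\gamma(p_\gamma),\qquad
\chi_\gamma=C'\prod_{\alpha\ne\gamma}W_\alpha(\xi_{\alpha,e(\alpha,\gamma)}),
\]
and $P_\gamma$ is a nonzero multiple of $X_\gamma\prod_{e\in E_\gamma}(p_\gamma-\xi_{\gamma e})^{\kappa_{\gamma e}}$.

First impose, for every $\gamma$, the normalization $w=p_\gamma^{N_\gamma}+O(p_\gamma^{N_\gamma-2})$ and the values of the $\sigma_{\gamma n}$. Omit the equation for $\sigma_{00}$, which follows from the residue theorem. These are $\sum N_\alpha+2M+1$ holomorphic equations for the same number of unknowns $V$, and they do not involve $C$. At $\delta=0$ they decouple as follows.
\begin{itemize}
\item For an edge $e=\{\alpha,\beta\}$ we have $\chi_\alpha/\chi_\beta=W_\beta(\xi_{\beta e})/W_\alpha(\xi_{\alpha e})$. So the equations $\chi_\gamma=1$ determine $C'$ and state that $W_\alpha(\xi_{\alpha e})=W_\beta(\xi_{\beta e})$. Call this common value $w_e$.
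\item The equations for the $\sigma_{\gamma0}$ become $\sum_{e\in E_\gamma}\kappa_{\gamma e}w_e=t_{\gamma0}$. On a tree this is an invertible linear system, and its solution is \eqref{we}.
\item The remaining equations complete the model problems \eqref{fl1}--\eqref{fl2}.
\end{itemize}
The chosen solutions are simple, so the Jacobian with respect to $V$ is invertible. The implicit function theorem gives a unique holomorphic solution $V=V(\delta)$.

It remains to impose the values of the $c_\gamma$. These conditions read
\[
c_\gamma=C\,g_\gamma(\delta)\prod_{e\in F_\gamma}\delta_e^{k_e},
\]
with $g_\gamma$ holomorphic and $g_\gamma(0)\ne0$. For $e=\{\alpha\prec\beta\}$ we have $F_\alpha=F_\beta\sqcup\{e\}$. So one condition fixes $C$, and the others become
\[
\delta_e^{k_e}\,\frac{g_\alpha(\delta)}{g_\beta(\delta)}=\frac{c_\alpha^0}{c^0_\beta}\,\epsilon^{\,l_\beta-l_\alpha}.
\]
The functions $\delta_e(g_\alpha/g_\beta)^{1/k_e}$ are local coordinates at $\delta=0$, and $l_\beta>l_\alpha$. Hence there are exactly $\prod k_e$ solutions $\delta(\epsilon)\to0$, and all their components are nonzero.

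Each of them yields a solution over $K$ whose normalized coordinates are the $p_\alpha$. By \eqref{plumb}, its diagram is $\cD$. The data $(V,\delta,C)$ are recovered from this solution as in Section 5.1, so distinct data give distinct solutions. Section 5.1 also shows that every solution arises in this way. Summing over the diagrams and over the solutions of the model problems proves \eqref{count}, and completes the proof of Theorem \ref{main}. \qed

\section{Applications}

\subsection{Solvability}

\begin{teh}\label{exist}
Let $\sum N_\alpha\ge2$. If $\sum a_\alpha\ge0$, $\sum b_\alpha\ge0$ and the $b_\alpha$ are not all zero, then \eqref{se} has a rational solution for every regular $\bt$. Otherwise it has none for any regular $\bt$.
\end{teh}

\begin{proof}
The two sums are the degrees of $X$ and $Y$ in \eqref{XY}, so they must be non-negative. If all $b_\alpha=0$, then $Q$ is constant. For $M\ge1$ this gives $t_{\alpha0}=0$, contrary to (R4). For $M=0$ it gives $N_0=n_0\ge2$ and $t_{0,N_0-1}=0$, contrary to (R2).

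Conversely, join the punctures in a chain in the order $\prec$. Give the edge that follows $\gamma$ the weight
\[
k=\min\Big(\sum_{\alpha\preceq\gamma}b_\alpha,\ \sum_{\alpha\succ\gamma}a_\alpha\Big).
\]
The signs of the $b_\alpha$ are non-increasing along $\prec$, so the hypotheses make the first $b_\alpha$ and all proper initial sums positive. Likewise the last $a_\alpha$ and all proper final sums of the $a_\alpha$ are positive, since $a_0>0$. So $k\geq1$. Moreover $\sum_{\alpha\preceq\gamma}A_\alpha=\min(\sum_{\alpha\preceq\gamma}N_\alpha,\sum_\alpha a_\alpha)$, which gives $0\le A_\alpha\le N_\alpha$. Thus the chain is a diagram.

At a given vertex, let $k_-$ and $k_+$ be the weights of the preceding and following edges, taken as zero if the edge is absent. Then $A=a-k_-+k_+$. Take $S=\{1,\dots,A\}$, and attach these two edges to steps $1$ and $N$ respectively. The difference of the two sides of \eqref{path} is
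\[
k_-+\frac{mb}N\quad(m\le A),\qquad\qquad k_++\frac{(N-m)a}{N}\quad(m\ge A).
\]
The first expression is positive if $b>0$. If $b\le0$, the vertex is not the first one, so $k_-\ge1$; also $k_-\ge a-A\ge-b$. Hence the expression is again positive for $m<N$. The second expression is treated symmetrically. So all $\Lambda_\alpha\ge1$, and $\cN\ge1$.
\end{proof}

\subsection{Punctures of equal orders}

\begin{teh}\label{equal}
Suppose that all $r=M+1$ punctures have the same coprime positive orders $(a,b)$. Then
\[
\cN=\frac{r^{r-3}(ab)^{r-1}}{a+b}\binom{a+b}{a}^{r}.
\]
\end{teh}

\begin{proof}
Put $N=a+b$ and $f(z)=z^{-a}(1+z)^N=\sum f_kz^k$. Let $f_+$ and $f_-$ be the parts of $f$ with positive and with negative powers. By \eqref{cop}, $\Lambda_\alpha$ is the constant term of $N^{\#E_\alpha-1}f(z)z^{\sum_e\kappa_{\alpha e}}$.

Write $\cN_r$ for the number in question. Place the vertices at increasing heights in $[0,T]$ and integrate over the heights; this produces $G(T)=\sum\cN_rT^r/r!$. Let $H(z,h)=\sum H_k(h)z^k$ be the analogous sum over diagrams with a marked vertex at height $h$, where the marked vertex is given the weight $N^{\#E}f(z)z^{\sum\kappa_e}$. Then $G'(T)=H_0(T)/N$. Deleting the marked vertex gives
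\[
H=fe^{N\psi},\qquad \psi=\sum_{k>0}k\Big(z^k\int_0^hH_k\,\d h'+z^{-k}\int_h^TH_{-k}\,\d h'\Big).
\]
These equations have a unique solution in formal series in $(h,T)$ whose coefficients are Laurent polynomials in $z$. They are equivalent to $\partial_h\psi=z\partial_zH$ together with two boundary conditions: $\psi$ contains only negative powers of $z$ at $h=0$, and only positive powers at $h=T$.

The differential equation is $\partial_hH=NH\,z\partial_zH$. For any series $D=D(T)$ with $D(0)=1$ it is solved by
\[
H=Df(y),\qquad z=y\exp\Big\{ND\Big[T\Big(f_-(y)+\frac{af_0}{N}\Big)-hf(y)\Big]\Big\}.
\]
The exponent vanishes at $y=-1$, because $f_-(-1)=-af_0/N$. So $N\psi=\log(Df(y)/f(z))$ has Laurent polynomial coefficients. At $h=0$ it contains no positive powers of $z$, and at $h=T$ no negative powers. In both cases its constant term is $\log D-\eta D$, where $\eta=abf_0T$. The boundary conditions therefore hold if $D=e^{\eta D}$.

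Changing the variable from $z$ to $y$ in the constant term at $h=T$, we get
\[
H_0(T)=Df_0-NTD^2\sum_{k>0}kf_kf_{-k}.
\]
The sum telescopes, since $kf_kf_{-k}=\phi_k-\phi_{k+1}$ with $\phi_k=(a+k)(b+k)f_kf_{-k}/(2N)$. Its value is $abf_0^2/(2N)$. Lagrange inversion now gives
\[
G'(T)=\frac{f_0}N\Big(D-\frac{\eta D^2}2\Big)=\frac{f_0}{N}\sum_{r\ge1}\frac{r^{r-2}}{r!}\,\eta^{r-1},
\]
which is the stated formula.
\end{proof}

For $r=1$ this reduces to the number found in \cite{bea,fgs}.

\subsection{$\tau$-functions}

The first derivatives of the free energy $F=\log\tau$ of \cite{mmm} are $\partial F/\partial t_{\alpha n}=v_{\alpha,n+1}$ for $n\ge1$. The next result describes their global behaviour.

\begin{teh}
Let $\cN>0$. Each of the functions $q_i$, $d_i^{\pm1}$, $(q_i-q_j)^{-1}$ and $v_{\alpha,n+1}$ ($n\ge1$) satisfies a monic polynomial equation of degree $\cN$, whose coefficients are rational functions of $\bt$ without poles on the regular set. In particular all their branches are locally bounded there, and the punctures never collide at a regular time. If $N_\alpha>n_\alpha$ for all $\alpha$, the $\cN$ germs of Theorem \ref{main} are analytic continuations of one another.
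\end{teh}

\begin{proof}
These are regular functions on $\cS$. By Theorem \ref{main}, the direct image of the structure sheaf of $\cS$ is locally free of rank $\cN$ on the regular set. The required equation is the characteristic polynomial of multiplication by the function.

If all $a_\alpha,b_\alpha\ge1$, expand $P$ and $Q$ in partial fractions. The $q_i$, the $d_i$ and the remaining free coefficients identify $\cS$ with an open subset of an affine space. So $\cS$ is irreducible, and the covering $\Phi$ is connected over the generic times.
\end{proof}

\subsection{Examples}

\subsubsection*{1) The examples of \cite[Sec.~4.3]{mmm}}

In the first example both punctures have orders $(2,1)$, and Theorem \ref{equal} gives $\cN=3$. The equation for the puncture found in \cite{mmm} is indeed a cubic. Its leading coefficient factors as $3t_{03}(1+54t_{03}^2t_{13})^2$, and the last factor vanishes exactly when (R3) fails.

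The other two examples have orders $(1,1),(1,1),(0,1)$ and $(1,0),(1,1),(1,1)$. Each has a single diagram, which contributes $4$. This agrees with the two quartic equations found there.

\subsubsection*{2) Three punctures with different orders}

For the orders $(1,2),(1,1),(2,1)$, the chains with weights $(1,1),(1,2),(2,1),(2,2)$ contribute $36,12,12,16$. Each of the other two trees contributes $9$. So $\cN=94$.

A shear $Q\mapsto Q-cP$ that cancels the pole of $Q$ at the second puncture changes the orders to $(1,2),(1,0),(2,2)$. Here the puncture $(2,2)$ requires \eqref{path} rather than \eqref{cop}. Its path numbers in the three diagrams are $19$, $14$ and $3$, and \eqref{count} gives $3\cdot19+2\cdot14+3\cdot3=94$, as it must.

\subsubsection*{3) The regularity conditions cannot be dropped}

Take $M=1$, $J=\{1\}$, $n_0=n_1=1$ and $N_0=N_1=2$, so that $\cN=1$. The equations give $t_{10}=-d_1(1+4t_{02}t_{12})$. Since $d_1\ne0$, there is no solution if exactly one of (R3) and (R4) fails.

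Take $M=0$, $n_0=2$ and $N_0=4$, so that again $\cN=1$. With $P=p^2+u$ the equations give $t_{01}=-\frac32t_{03}u$. There is no solution if (R2) fails and $t_{01}\ne0$.

\end{document}
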